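\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
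\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fL}{\mathfrak{L}}

\title{Finiteness of $X_0(15)(\Q(\sqrt{-p}))$ by $8$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the primes $p$ for which $X_0(15)$ has root number $1$ over $\Q(\sqrt{-p})$, Evink proved that the rank is $0$ for $87.5\%$, which is all that a $4$-descent can give. We raise this unconditionally to $93.75\%$. To each prime left undecided we attach an explicit sign $\rho(p)$, and we show that an $8$-descent on the twist $X_0(15)_{-p}$ proves rank $0$ exactly when $\rho(p)=-1$. We then express $\rho$ through a Kubota symbol on a number field of degree $8$, and prove that it is equidistributed, with a power saving.
\end{abstract}

\maketitle

\section{Introduction}
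The modular curve $E=X_0(15)$ is an elliptic curve with finitely many rational points. For an imaginary quadratic field $F$, finiteness of $E(F)$ is the hypothesis under which Caraiani and Newton \cite{CN} established modularity of elliptic curves over $F$. We study $F=\Q(\sqrt{-p})$ for primes $p>5$, where the rank of $E(F)$ equals that of the quadratic twist $E_{-p}$ over $\Q$. By \cite[Prop.~3.2]{Ev}, the root number of $E/F$ is $1$ if and only if
\begin{equation}\label{eq:even}
p\equiv 1,2,4,8\bmod 15,
\end{equation}
and one expects rank $0$ for $100\%$ of these primes. The analogue for all square-free twists is a theorem of Smith \cite{Sm}, but his method needs twists with many prime factors. For primes, the best result we know of is Evink's \cite[Thm.~1.1]{Ev}. It gives rank $0$ for all primes $p>5$ satisfying \eqref{eq:even} outside the two sets
\begin{align*}
\PP_{10}&=\{p\equiv 1,49\bmod 120:\ [-1,10,p]=1\},\\
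\PP_{2}&=\{p\equiv 17,113\bmod 120:\ [-1,2,p]=-1\}.
\end{align*}
Here the R\'edei symbols $[-1,10,p]$ and $[-1,2,p]$ are the quadratic characters of $3+i$ and $1+i$ modulo a prime of $\Z[i]$ over $p$. Each set has density $1/16$ among the primes \eqref{eq:even}, so Evink's theorem covers $87.5\%$ of them. We settle half of the rest, using a sign $\rho(p)$ defined below.

\begin{theorem}\label{thm:main}
Let $p>5$ be a prime satisfying \eqref{eq:even} and one of the following conditions.
\begin{enumerate}[(i)]
\item $p\notin\PP_{10}\cup\PP_2$,
\item $p\in\PP_{10}\cup\PP_2$ and $\rho(p)=-1$.
\end{enumerate}
Then $X_0(15)(\Q(\sqrt{-p}))$ is finite. These primes have natural density $15/16=93.75\%$ among the primes satisfying \eqref{eq:even}.
\end{theorem}

Case (i) is Evink's. To define $\rho(p)$ for $p\in\PP_b$, choose integers with
\begin{equation}\label{eq:rep}
p=u^2+v^2=x^2-by^2=m^2-15n^2,\qquad x>0,
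\end{equation}
and $u$ odd. Here and throughout, everything involving $m$ and $n$ is omitted when $b=2$. Such integers exist by genus theory. Put $d=1$ if $[-1,2,p]=1$ and $d=-3$ otherwise, and let
\begin{equation}\label{eq:J}
J=\prod_{\ell\mid u,\ \ell\nmid 30}\leg{x_\ell}{\ell}^{\ord_\ell u},\qquad
x_\ell=\begin{cases}x-v&\text{if }\ell\nmid x-v,\\ b(x+v)&\text{otherwise.}\end{cases}
\end{equation}
For primes $\ell\mid b$ choose $\delta_\ell,s_\ell\in\Q_\ell$ with $\delta_\ell^2=p$ and $s_\ell^2=d(v+\delta_\ell)$; we will see that this is possible. If $b=10$, let $\delta_3\in\Z_3$ be the square root of $p$ with $\delta_3\equiv m\bmod 3$. In terms of Hilbert symbols, we set
\[
\rho(p)=J\cdot(du,2x)_3\,(d(v-\delta_3),15)_3\prod_{\ell=2,5}(s_\ell,10)_\ell\,(-10du,x-\delta_\ell)_\ell\,(5,m-\delta_\ell)_\ell
\]
for $p\in\PP_{10}$, and
\[
\rho(p)=-J\cdot\leg{u+2v}{5}(s_2,2)_2\,(2u,x-\delta_2)_2
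\]
for $p\in\PP_2$. It follows from Theorem \ref{thm:sha} that the choices do not matter.

For all primes in Theorem \ref{thm:main} the $2^\infty$-Selmer group of $E_{-p}$ is finite, by \cite[Prop.~3.6, Thms.~1.4, 1.5]{Ev} and Theorem \ref{thm:sha}. The $2$-converse theorem \cite[Thm.~A]{BT} and \cite[Thm.~1.1]{CN} therefore give the following.

\begin{corollary}
For $p$ as in Theorem \ref{thm:main} we have $L(E_{-p},1)\neq0$, and all elliptic curves over $\Q(\sqrt{-p})$ are modular.
\end{corollary}

Modularity over every imaginary quadratic field has since been announced in \cite{OA}. That result does not decide whether $E(F)$ is finite.

The proof of Theorem \ref{thm:main} has an algebraic and an analytic half. In the first we construct an everywhere locally soluble $4$-covering of $E_{-p}$ and show that $\rho(p)$ is its Cassels--Tate pairing with an element of the $2$-Selmer group. As in \cite{Ev}, the computation passes through a real quadratic field. The outcome is that an $8$-descent proves rank $0$ for $p\in\PP_{10}\cup\PP_2$ if and only if $\rho(p)=-1$.

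\begin{theorem}\label{thm:sha}
Let $p\in\PP_{10}\cup\PP_2$.
\begin{enumerate}[(i)]
\item If $\rho(p)=-1$, then $E_{-p}(\Q)$ is finite and $\Sh(E_{-p}/\Q)[2^\infty]\cong(\Z/4\Z)^2$.
\item If $\rho(p)=1$, then $\Sh(E_{-p}/\Q)[2]=4\,\Sh(E_{-p}/\Q)[8]$.
\item If $\rho(p)=1$ and $E_{-p}(\Q)$ is finite, then $\Sh(E_{-p}/\Q)[8]\cong(\Z/8\Z)^2$.
\end{enumerate}
\end{theorem}

In the second half, the following estimate takes the place of Chebotar\"ev's theorem.

\begin{theorem}\label{thm:equi}
For $b\in\{2,10\}$ and $X\geq2$ we have
\[
\sum_{p\in\PP_b,\ p\leq X}\rho(p)\ll X^{1-10^{-7}}.
\]
\end{theorem}

The closest earlier work concerns congruent primes. Bruin and Hemenway \cite{BH} found a criterion at the same level of descent. Koymans and Milovic \cite{KM} deduced a density result from it by the spin method of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}, assuming a conjecture on short character sums. Koymans \cite{Ko} removed that assumption for the related $16$-rank of $\Q(\sqrt{-p})$. For recent Cassels pairing computations in another family of prime twists, see \cite{LX}.

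We also use the sieve of \cite{FIMR}, applied to a relative version of the Jacobi--Kubota symbol of Friedlander and Iwaniec \cite{FI}. The three equations \eqref{eq:rep} lead to the field $\Q(i,\sqrt b,\sqrt{15})$. The resulting character sums have length equal to the fourth root of the modulus, just outside the range of Burgess' method. We get around this by summing along lines in many directions, and keeping only those lines on which the modulus factors well enough for Heath-Brown's $q$-analogue of van der Corput's method \cite{HB}.

Section \ref{sec:ct} collects the facts we need on the Cassels--Tate pairing. Section \ref{sec:comp} contains the computation that proves Theorem \ref{thm:sha}. In section \ref{sec:kub} we relate $\rho$ to a Kubota symbol, and in section \ref{sec:sums} we prove Theorems \ref{thm:equi} and \ref{thm:main}. Section \ref{sec:end} gives examples and describes what remains open.

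\section{The Cassels--Tate pairing}\label{sec:ct}
Let $p\in\PP_b$. We use the model
\[
E_{-p}:\ -pY^2=(Z+13)(Z+4)(Z-12),
\]
and write $T_1,T_2,T_3$ for the points with $Z=-13,-4,12$. Elements of $H^1(\Q,E[2])=\Q^*/\Q^{*2}\otimes E[2]$ are written as triples as in \cite[\S2]{Ev}, so that $z\otimes T_1=(1,z,z)$ and $z\otimes T_3=(z,z,1)$. By \cite[Prop.~3.6]{Ev}, the $2$-Selmer group of $E_{-p}$ has dimension $4$, and a complement to the image of the $2$-torsion has the basis
\[
\mathbf a=(-1,-1,1),\qquad
\mathbf b=\begin{cases}(15,6,10)=10\otimes T_1+15\otimes T_3&\text{if }b=10,\\ (1,2,2)=2\otimes T_1&\text{if }b=2.\end{cases}
\]
We use the same letters for their images in $\Sh:=\Sh(E_{-p}/\Q)[2^\infty]$, which generate $\Sh[2]$. We write the Cassels--Tate pairing $\langle\ ,\ \rangle$ multiplicatively. It is alternating, and its kernel is the maximal divisible subgroup.

\begin{lemma}\label{lem:group}
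Suppose that $D\in\Sh$ satisfies $2D=\mathbf a$. Then the three assertions of Theorem \ref{thm:sha} hold with $\langle D,\mathbf b\rangle$ in place of $\rho(p)$.
\end{lemma}
\begin{proof}
The sum of the rank and $\dim\Sh[2]$ is $2$, and $\Sh$ modulo its divisible subgroup has even $2$-rank. If $\Sh$ is divisible, the pairing is trivial and the assertions are clear. Otherwise the rank is $0$ and $\Sh\cong(\Z/2^j\Z)^2$, with $\mathbf a,\mathbf b$ a basis of $\Sh[2]$. Then $D$ has order $4$, so $j\geq2$, and there is a basis $e_1,e_2$ of $\Sh$ with $D=2^{j-2}e_1$ and $\mathbf b=2^{j-1}e_2$. As $\langle e_1,e_2\rangle$ has order $2^j$, we have $\langle D,\mathbf b\rangle=-1$ exactly when $j=2$.
\end{proof}

Let $D$ be a torsor under $E_{-p}$. We say that a function $F$ on $D$ \emph{represents} $T\in E[2]$ if its divisor is twice a divisor of class $T$.

\begin{lemma}\label{lem:ct}
Let $D$ be everywhere locally soluble and let $L$ be a number field. Suppose that $F_j\in L(D)^*$ represents $T_j$, that $\xi_j\in L^*$, and that $\mathbf b=\sum_j\N_{L/\Q}(\xi_j)\otimes T_j$. Then
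\[
\langle D,\mathbf b\rangle=\prod_{\ell\leq\infty}\ \prod_{w\mid\ell}\ \prod_j\,(F_j(P_\ell),\xi_j)_w
\]
for any points $P_\ell\in D(\Q_\ell)$ at which these symbols are defined.
\end{lemma}
\begin{proof}
The quaternion algebra $(F_j,\xi_j)$ is unramified on $D_L$, and its image in $H^1(L,\operatorname{Pic}\overline D)$ is that of $\xi_j\otimes T_j$, see \cite[Thm.~4.1.1]{Sk}. The corestriction of the sum of these algebras is therefore a Brauer class on $D$ lifting $\mathbf b$. By Manin's description of the pairing, $\langle D,\mathbf b\rangle$ is the Brauer--Manin pairing of this class with any adelic point, see \cite[Thm.~6.2.3]{Sk}.
\end{proof}

\begin{lemma}\label{lem:weil}
Let $F$ represent $T$, let $\iota$ be translation by $T'\in E[2]$, and suppose that $F\circ\iota=G^2F$ over $\overline\Q$. Then $G\cdot(G\circ\iota)$ is the Weil pairing of $T$ and $T'$.
\end{lemma}
\begin{proof}
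This is clear if $T=0$. Otherwise $\sqrt F$ defines a $2$-isogeny $D'\to D$ over $\overline\Q$. The map $(P,\sqrt F)\mapsto(\iota P,G\sqrt F)$ is a translation of $D'$ whose square multiplies $\sqrt F$ by $G\cdot(G\circ\iota)$. This square is trivial exactly when $T'$ lies in the kernel $\{0,T\}$ of the dual isogeny.
\end{proof}

\section{$X_0(15)$ and a pairing computation}\label{sec:comp}
Fix $p\in\PP_b$ and let $L=\Q(\sqrt p)$. In this section a bar denotes the substitution $i\mapsto-i$, and $\re$, $\im$ are the coefficients of $1$ and $i$. We write $\sim$ for equality up to squares.

\begin{lemma}\label{lem:pi}
Let $\pi_0=u+vi\in\Z[i]$ have norm $p$, with $u$ odd.
\begin{enumerate}[(i)]
\item Exactly one of $\pi_0$ and $-3\pi_0$ is a square in $\Q_2(i)$, namely $d\pi_0$.
\item If $b=10$, then $\pi_0$ is a square in $\Q_3(i)$, and $d\pi_0$ is a square at both primes over $5$.
\item The conjugate $\bar\pi_0$ is a square modulo $\pi_0$.
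\end{enumerate}
\end{lemma}
\begin{proof}
As $\pi_0\equiv\pm1\bmod4$, its square root generates an unramified extension of $\Q_2(i)$. By Hilbert reciprocity for $(\pi_0,1+i)$, this extension is trivial exactly when $[-1,2,p]=1$. This proves (i).

For (ii), $\pi_0$ is a square at $3$ because its norm is. So is $3+i$. Reciprocity for $(d\pi_0,3+i)$ and $[-1,10,p]=1$ now show that $d\pi_0$ is a square at $2-i$. Its norm is a square in $\Q_5$, so the same holds at $2+i$.

Finally $\bar\pi_0\equiv2u\bmod\pi_0$, and $\leg{2u}{p}=\leg{p}{|u|}=1$.
\end{proof}

In section \ref{sec:kub} we will need slightly more general solutions of \eqref{eq:rep}. A \emph{representation} of $p$ is a solution in $\Z[1/30]$ such that $\pi=u+vi$ has even valuation at both primes over $5$, and $\pi$ or $-3\pi$ is a square in $\Q_2(i)$. The solutions used in the introduction are called \emph{integral}. The elements of norm $1$ in $\Z[i,1/30]$ are generated by $i$ and $\vartheta=(2+i)/(2-i)$, and $\Q_2(\sqrt i)/\Q_2(i)$ is ramified. So in any representation $\pi$ is some $\pi_0$ as in Lemma \ref{lem:pi} times the square of a unit of $\Z[i,1/30]$.

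Fix a representation, and put
\[
(c,c',a_1,a_2)=\begin{cases}(1,\ 9,\ 10,\ 9)&\text{if }b=10,\\ (1+3i,\ 9+3i,\ 6,\ 1)&\text{if }b=2.\end{cases}
\]
Note that $c'=5c+4\bar c$. Take coordinates $\sigma=\sigma_1+i\sigma_2$, $\tau=\tau_1+i\tau_2$ on $\mathbb P^3$, and put $A=cd\pi\sigma^2$ and $B=c'\tau^2$. We define a curve over $\Q$ by
\[
D:\ B=5A+4\bar A,\qquad\text{that is,}\qquad \re B=9\re A,\quad\im B=\im A.
\]
Any two of $A,\bar A,5A+4\bar A,4A+5\bar A$ are independent in characteristic prime to $30$. Hence $D$ is a curve of genus one with good reduction outside $30p$. No two of $\sigma,\bar\sigma,\tau,\bar\tau$ vanish together on $D$ or on these reductions. Let $\iota_1(\sigma,\tau)=(i\sigma,i\tau)$ and $\iota_3(\sigma,\tau)=(\sigma,-\tau)$.

\begin{proposition}\label{prop:D}
The curve $D$ is a torsor under $E_{-p}$ with $2D=\mathbf a$, and $\iota_j$ is translation by $T_j$.
\end{proposition}
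\begin{proof}
The $2$-covering attached to $\mathbf a$ is
\[
C:\ z_2^2+z_3^2=16pt^2,\qquad z_1^2+z_3^2=25pt^2.
\]
Since $\N(cc')$ is $81$ or $900$, the formulas
\[
z_1=5\re(A\bar B),\qquad z_2+iz_3=4AB,\qquad t=d\sqrt{\N(cc')}\,\sigma\bar\sigma\tau\bar\tau
\]
are defined over $\Q$. Substitution shows that they give a map $D\to C$. The four quartic forms have no common zero on $D$, so the map has degree $4$.

Projectively, $\iota_1$ changes the signs of $\bar\sigma,\bar\tau$, and $\iota_3$ changes those of $\sigma,\bar\sigma$. They generate a Klein four-group acting freely, which must be the group of translations by the $2$-torsion of the Jacobian. The map is invariant under this group. Hence $D$ and $C$ have the same Jacobian, and $2D=\mathbf a$.

The function $Z=12+20A/\bar A$ is the quotient map by the group of all sign changes of $\sigma,\bar\sigma,\tau,\bar\tau$. It takes the values $\infty,12,-4,-13$ at the zeros of $\bar\sigma,\sigma,\tau,\bar\tau$. Over $\overline\Q$, with a zero of $\bar\sigma$ as origin, $Z$ is therefore the abscissa of $2P$. The sign changes of $\bar\sigma,\sigma,\tau,\bar\tau$ are thus $P\mapsto T-P$ with $T=0,T_3,T_2,T_1$ respectively. As $\operatorname{Aut}(E)=\{\pm1\}$, this identifies $\iota_1$ and $\iota_3$.
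\end{proof}

Next we construct functions over $L$. Put
\[
e=v+\sqrt p,\qquad\omega=\tfrac12\big((1+i)e+(1-i)u\big),\qquad\zeta=\zeta_1+i\zeta_2=d\omega\sigma.
\]
With a prime denoting $\sqrt p\mapsto-\sqrt p$, we have
\begin{equation}\label{eq:omega}
ee'=-u^2,\quad\omega^2=e\pi,\quad\omega\bar\omega=e\sqrt p,\quad\omega\omega'=-iu\pi,\quad A=c\zeta^2/(de).
\end{equation}
Define
\[
f=a_1\zeta_1\tau_1+a_2\zeta_2\tau_1-\zeta_1\tau_2,\qquad f^-=f\circ\iota_1=a_1\zeta_2\tau_2+\zeta_2\tau_1-a_2\zeta_1\tau_2.
\]
Expanding shows that $ff^--a_2\im(\zeta\tau)^2$ is a constant multiple of $\re B\im A-9\re A\im B$. So on $D$ we have
\begin{equation}\label{eq:f}
ff^-=a_2\im(\zeta\tau)^2,\qquad f-f^-=a_1\re(\zeta\tau)+(a_2-1)\im(\zeta\tau).
\end{equation}
If $b=10$, we note that $\zeta\bar\zeta/(de)=d\sqrt p\,\sigma\bar\sigma$ and also define
\[
g=\tfrac1{10}\big(9\tau\bar\tau+\zeta\bar\zeta/(de)\big),\qquad g^-=\tfrac18\big(9\tau\bar\tau-\zeta\bar\zeta/(de)\big).
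\]
On $D$ these satisfy $gg^-=(B\bar B-A\bar A)/80=(\re A)^2$.

\begin{lemma}\label{lem:functions}
The function $f/\zeta_1^2$ represents $T_1$, and $g/\zeta_1^2$ represents $T_3$.
\end{lemma}
\begin{proof}
At a common zero of $f,f^-$, or of $g,g^-$, two of $\sigma,\bar\sigma,\tau,\bar\tau$ would vanish. So both functions have even divisors, and we can apply Lemma \ref{lem:weil}.

For $f/\zeta_1^2$ take $G=\sqrt{-1}$ for $\iota_3$, and $G=\sqrt{a_2}\,\im(\zeta\tau)\zeta_1/(f\zeta_2)$ for $\iota_1$. The pairings with $T_3$ and $T_1$ are $-1$ and $1$. For $g/\zeta_1^2$ take $G=1$ for $\iota_3$ and $G=\zeta_1/\zeta_2$ for $\iota_1$. The pairings are $1$ and $-1$.
\end{proof}

Put $\xi=x+\sqrt p$ and $\eta=m+\sqrt p$, which have norms $by^2$ and $15n^2$. For $P\in D(\Q_\ell)$ let
\[
I_\ell=\prod_{w\mid\ell}(f(P),\xi)_w\,(g(P),\eta)_w,
\]
where the second symbol is omitted if $b=2$. Once $D$ is known to be everywhere locally soluble, Lemmas \ref{lem:ct} and \ref{lem:functions} show that $\langle D,\mathbf b\rangle=\prod_\ell I_\ell$. In particular $I_\ell$ does not depend on $P$.

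\begin{proposition}\label{prop:pairing}
For every representation of $p$, the curve $D$ is everywhere locally soluble and
\[
\langle D,\mathbf b\rangle=J\,I_2I_3I_5,
\]
with $J$ given by \eqref{eq:J}. For an integral representation this product equals $\rho(p)$.
\end{proposition}
\begin{proof}
At each place we give a point and evaluate $I_\ell$ there. If $f$ or $g$ vanishes at the point, we move it slightly. We use the following consequence of \eqref{eq:f} at a place $w\nmid2a_1a_2$, for $z\in L_w^*$.
\begin{itemize}
\item[($*$)] If $f/z$ and $f^-/z$ are integral, and $\zeta\tau/z$ is integral and non-zero modulo $w$, then $\ord_wf\equiv\ord_wz\bmod2$.
\end{itemize}
Indeed, one of $f/z$ and $f^-/z$ is then a unit, and their product is a square.

\smallskip
\textbf{The real place.} Take $\tau=1$ and $d\pi\sigma^2=1$. Then $g\in\{1,4/5\}$, and $\xi$ is totally positive, so $I_\infty=1$.

\smallskip
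\textbf{Primes $\ell\nmid30p$.} Take a primitive $\Z_\ell$-point, and let $w\mid\ell$. In each of the pairs $(\xi,\xi')$, $(\eta,\eta')$, $(e,e')$, $(g,g^-)$, one member is a unit and the product has even valuation. So $\xi,\eta,e,g$ have even valuation.

If $w\nmid e$, then $\omega$ is a unit and ($*$) applies with $z=1$. A place $w\mid e$ exists exactly when $\ell\mid u$, and then it is unique. At this place $\sqrt p\equiv-v$, $\ord_we=2\ord_\ell u$, and $\omega/u$ is a unit, so ($*$) applies with $z=u$. Moreover $\xi\sim x_\ell$ there, because $\xi\sim b\xi'$. Hence these primes contribute $J$.

\smallskip
\textbf{The prime $p$.} Embed $\Q(i)$ in $\Q_p$ so that $\pi$ is not a unit. Then $\sigma,\bar\sigma,\tau,\bar\tau$ are independent coordinates over $\Q_p$. Take
\[
\sigma=0,\qquad\bar\sigma=1,\qquad\tau^2=4\bar cd\bar\pi/c',\qquad\bar\tau^2=5\bar cd\bar\pi/\bar c'.
\]
The right hand sides are squares by Lemma \ref{lem:pi}(iii). For $b=10$ this uses that $-3$ and $5$ are squares. For $b=2$ they are $\sim-4\bar\pi/i$ and $\sim50\bar\pi/i$, and $p\equiv1\bmod8$. Now $\xi,\eta,g$ and $\bar\zeta\bar\tau$ are units, and ($*$) with $z=1$ gives $I_p=1$.

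\smallskip
Up to isomorphism $D$ depends only on $\pi$ modulo squares. So at the primes $2,3,5$ we may assume that the representation is integral.

\smallskip
\textbf{Primes $\ell\mid b$.} By Lemma \ref{lem:pi}, $d\pi=\gamma^2$ for some $\gamma\in\Q_\ell\otimes\Q(i)$. Then $\delta=\gamma\bar\gamma/d$ and $s=\re\gamma+\im\gamma$ satisfy $\delta^2=p$ and $s^2=d(v+\delta)$. This shows that $\delta_\ell$ and $s_\ell$ exist.

For any such $\delta,s$, take $\tau=1$ and $\sigma=s/(d\omega)$, with $\omega$ evaluated at $\sqrt p=\delta$. By \eqref{eq:omega} this is a point of $D$, and we obtain the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
\sqrt p&\zeta&f&g\\\hline
\delta&s&a_1s&1\\
-\delta&-idu/s&-a_2du/s&4/5
\end{array}
\end{equation}
Since $x+\delta\sim b(x-\delta)$, it follows that
\[
I_\ell=(a_1s,b)_\ell\,(-a_1du,x-\delta)_\ell\,(5,m-\delta)_\ell.
\]
For $b=10$ we have $(10,10)_\ell=1$, so this is the factor at $\ell$ in $\rho(p)$. For $b=2$ we have $d=-3$, and we get $I_2=-(s,2)_2(2u,x-\delta)_2$.

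\smallskip
\textbf{The prime $3$ for $b=10$.} Here $3\nmid xm$, and $\xi\sim2x$ at both places over $3$. We claim that there is a point with
\[
\sum_{w\mid3}\ord_wf\equiv\ord_3(du)\bmod2,\qquad g\sim de\text{ at both places.}
\]
If $d=1$, then $d\pi$ is a square at $3$, and the claim follows from \eqref{eq:table}.

If $d=-3$, take $A=3+9i$ and $B=27+9i$. This means $\pi\sigma^2=-(1+3i)$ and $\tau^2=3+i$, which is soluble with $\tau\equiv1-i\bmod3$. Write $\zeta=z\nu$, where $\nu^2=1+3i$ and $\nu\equiv1\bmod 3$. Then $z^2=3de$ and $zz'=-3idu$. So $z\in\Q_3$ at one place and $z\in i\Q_3$ at the other. At the first place $f/z\equiv2\bmod3$ and $g\sim3\sim de$. At the second, $f/\im z$ and $f^-/\im z$ are divisible by $3$ and their product has valuation $2$. So there $\ord f=\ord z+1$, and $g\sim-3\sim de$. This proves the claim.

At $\sqrt p=\delta_3$ we have $\eta\sim2m$, and at the other place $\eta\sim30m$. As $ee'\sim-1$, we conclude that $I_3=(du,2x)_3\,(d(v-\delta_3),15)_3$. This completes the case $b=10$.

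\smallskip
\textbf{The primes $3$ and $5$ for $b=2$.} Both are inert in $L$ and do not divide $uy$. So $e$ and $\omega$ are units, $\xi$ is a non-square unit, and $I_\ell=(-1)^{\ord f}$.

At $3$ take $A=3+3i$ and $B=27+3i$. This means $\sigma^2=-(1+i)/(c\pi)$ and $\tau^2=(9+i)/(3+i)$, and both right hand sides are units with square norm. Then $(\zeta\tau/3)^2\equiv-e(1+i)\bmod3$, so $\im(\zeta\tau/3)$ is a unit. By \eqref{eq:f} the integral elements $f/3$ and $f^-/3$ are units. Thus $I_3=-1$.

At $5$ embed $\Q(i)$ in $\Q_5$ with $i\equiv3\bmod5$. Then $\ord c=1$, the element $i$ is a non-square, and $\bar\pi\equiv u+2v$. Exactly one of $\pi,\bar\pi$ is a square. If $\bar\pi$ is a non-square, take $A=-5\bar A$, that is,
\[
\bar\sigma=1,\qquad\sigma^2=-\frac{5\bar c\bar\pi}{c\pi},\qquad\tau^2=\frac{21\bar\pi}{i},\qquad\bar\tau^2=-\frac{15\bar c\bar\pi}{ic}.
\]
These are squares of units, so ($*$) applies with $z=1$. If $\pi$ is a non-square, use the conjugate formulas. Then $\sigma,\bar\tau$ are units and $\bar\sigma,\tau$ have valuation $1$. As $f=\re((3-i)\zeta\bar\tau)+3\re(\zeta\tau)$ and $5\mid3-i$, now ($*$) applies with $z=5$. Hence $I_5=-\leg{u+2v}5$, and $JI_2I_3I_5=\rho(p)$.
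\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sha}]
Combine Lemma \ref{lem:group} with Propositions \ref{prop:D} and \ref{prop:pairing}.
\end{proof}

By Lemma \ref{lem:group}, the value $\langle D,\mathbf b\rangle$ depends only on $p$. So $\rho(p)=JI_2I_3I_5$ holds for every representation.

\section{Relation to Kubota symbols}\label{sec:kub}
Fix $b\in\{2,10\}$. Put $\theta=\sqrt{-b}$ and $\sqrt b=\theta i$, and let
\[
k=\Q(\theta),\qquad K=k(i),\qquad M=K(\sqrt{15}).
\]
Every prime in $\PP_b$ splits completely in $M$. From now on the bar is the conjugation of $K/k$, a star is the conjugation of $k/\Q$, and $\N$ without subscript is the absolute norm. The ring $R=\Z[\theta,1/30]$ is a principal ideal domain, because the prime over $2$ generates the class group of $k$. Jacobi symbols are taken in $R$ or in $R[i]=\OO_K[1/30]$, so primes over $30$ in the lower entry are ignored. For $\beta=r+si\in R[i]$ with $r\neq0$, the \emph{Kubota symbol} is
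\[
\kappa(\beta)=\leg sr.
\]
It is non-zero exactly when $r,s$ are coprime, or equivalently when $\beta,\bar\beta$ are coprime. We then call $\beta$ \emph{primitive}. An element of $k^*$ is a \emph{local square} if it is a square at all places over $30$. The next lemma is a form of Kubota's theorem \cite{Ku}.

\begin{lemma}\label{lem:kubota}
Let $\beta=r+si$ and $\beta'=r'+s'i$ be primitive, with $r/r'$ a local square and $\Delta=rs'-r's\neq0$. If $\gamma\in R$ satisfies $\beta'\equiv\gamma\beta\bmod\Delta$, then $\kappa(\beta)\kappa(\beta')=\leg\gamma\Delta$.
\end{lemma}
\begin{proof}
For a prime $w\nmid30$ of $k$ we claim that
\[
\leg sw^{\ord r}\leg{s'}w^{\ord r'}\leg\gamma w^{\ord\Delta}=(r\Delta,-r'\Delta)_w.
\]
If $r,r'$ are units, both sides equal $\leg{rr'}w^{\ord\Delta}$. If only $r'$ is a unit, then $\Delta\equiv-r's$ is a unit and both sides equal $\leg sw^{\ord r}$. The case where only $r$ is a unit is symmetric. If neither is a unit, then $s,s'$ are units and $\gamma\equiv s'/s\bmod\Delta$. The claim then follows from the Steinberg relation $(rs'/\Delta,-r's/\Delta)_w=1$.

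At places over $30$ and at infinity the right hand side is $1$, so Hilbert reciprocity finishes the proof.
\end{proof}

\begin{corollary}\label{cor:mult}
Let $\beta=r+si$ and $\beta'=r'+s'i$ lie in $R[i]$. If $r\neq0$, and $r'$ and $(rr'-ss')/r$ are local squares, then
\[
\kappa(\beta\beta')=\kappa(\beta)\kappa(\beta')\leg{\beta'}{\bar\beta}.
\]
\end{corollary}
\begin{proof}
If $\beta\beta'$ is not primitive, both sides vanish, so assume that it is. If $s'=0$, then $r'$ is a unit and a local square, and both sides equal $\kappa(\beta)$ by reciprocity. Otherwise apply Lemma \ref{lem:kubota} to $\beta$ and $\beta\beta'$. Here $\Delta=s'\beta\bar\beta$, with $\gamma\equiv r'\bmod s'$ and $\gamma\equiv\beta'\bmod\bar\beta$. Thus $\leg\gamma\Delta=\leg{r'}{s'}\leg{\beta'}{\bar\beta}$, and $\leg{r'}{s'}=\kappa(\beta')$ by reciprocity.
\end{proof}

Let $\fp$ be a prime of $M$ over $p\in\PP_b$. A \emph{frame} for $\fp$ is a triple $(\lambda,\varpi,\mu)$ with the following properties. We have $\lambda\in\{\frac12,1,2\}$, the elements $\varpi=r+si$ and $\mu$ generate the primes below $\fp$ in $R[i]$ and $\Z[\sqrt{15},1/30]$, and the equations
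\begin{equation}\label{eq:frame}
2i(u+vi)=\lambda\N_{K/\Q(i)}\varpi,\quad 2(x+y\sqrt b)=\lambda\N_{K/\Q(\sqrt b)}\varpi,\quad m+n\sqrt{15}=\mu
\end{equation}
define a representation of $p$. For $b=2$ we omit $\mu$. The first two equations are equivalent to
\begin{equation}\label{eq:frame2}
x-v=\lambda\N r,\qquad x+v=\lambda\N s,\qquad u+y\theta=\lambda r^*s.
\end{equation}

Every $\fp$ has a frame with $\varpi$ and $\mu$ integral. To see this, take an integral representation with $u+vi$, $x+y\sqrt b$ and $m+n\sqrt{15}$ in $\fp$. Write $(u+y\theta)/(x-v)=s/r$, where $r,s\in\Z[\theta]$ generate either the unit ideal or the prime over $2$. Then \eqref{eq:frame2} holds for some rational $\lambda>0$. The ideal generated by $x\pm v$ and $u\pm y\theta$ divides $2$, so $\lambda\in\{\frac12,1,2\}$. Finally $\varpi$ generates a prime of $R[i]$ containing $u+vi$ and $x+y\sqrt b$, which must be the prime below $\fp$.

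\begin{lemma}\label{lem:Jkappa}
For a frame with $r=r_0+r_1\theta$ and $r_0\neq0$ we have
\[
J\,\kappa(\varpi)=\prod_{\ell\mid30}(u,\lambda\N r)_\ell\,(\lambda,\N r)_\ell\,(r_0,b\N r)_\ell.
\]
\end{lemma}
\begin{proof}
The three symbols are trivial at infinity. By reciprocity it suffices to show, for $\ell\nmid30$, that their product at $\ell$ is the contribution of $\ell$ to $J\kappa(\varpi)$. We do this for all coprime $r,s$ with $ur_0\neq0$, defining $u,v,x,y$ by \eqref{eq:frame2}.

If $\ell\nmid\N r$, the contribution is $(u,\lambda\N r)_\ell$. The other two symbols are trivial, since $\ell\mid r_0$ implies $b\N r\equiv(br_1)^2$.

If $\ell\mid\N r$ but $\ell\nmid r$, then $\ell$ splits in $k$ and exactly one prime $\fl\mid\ell$ divides $r$. Then $u\equiv\lambda r_0s\bmod\fl$ is a unit, and both sides equal $\leg{u\lambda r_0}\ell^{\ord_\ell\N r}$.

If $\ell\mid r$, then $\ell\nmid\N s$. Whenever $\ell\nmid\N s$, the factor of $J$ at $\ell$ is $\leg{b\lambda\N s}\ell^{\ord_\ell u}$, because $\lambda^2\N r\,\N s=u^2+by^2$. So dividing $r$ by $\ell$ multiplies both sides by $\leg{b\lambda}\ell$, and we conclude by induction.
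\end{proof}

Let $\ff$ be a power of $30$ divisible by $240$. For $\alpha,\alpha'\in\OO_M$ with $\alpha\equiv1\bmod\ff$, put
\[
S(\alpha)=\kappa(\N_{M/K}\alpha),\qquad[\alpha,\alpha']=\leg{\N_{M/K}\alpha'}{\overline{\N_{M/K}\alpha}}.
\]
If also $\alpha'\equiv1\bmod\ff$, then Corollary \ref{cor:mult} and quadratic reciprocity give
\begin{equation}\label{eq:twisted}
S(\alpha\alpha')=S(\alpha)S(\alpha')[\alpha,\alpha'],\qquad[\alpha,\alpha']=[\alpha',\alpha].
\end{equation}
For a prime $\fp\nmid30$ of $M$ of degree one, whether $\N\fp\in\PP_b$ depends only on the ray class of $\fp$ modulo $\ff$.

\begin{proposition}\label{prop:rhoS}
We can choose $\ff$ such that the following holds. Let $\mathcal C$ be a ray class of $M$ modulo $\ff$ containing a prime over $\PP_b$. Then there are a prime $\fc\in\mathcal C^{-1}$ of degree one, a ray class character $\chi$ of $M$ and a sign $c_{\mathcal C}$ such that
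\[
\rho(\N\fp)=c_{\mathcal C}\,\chi(\fp)\,S(\alpha)
\]
for all but finitely many $\fp\in\mathcal C$ of degree one and all generators $\alpha\equiv1\bmod\ff$ of $\fp\fc$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:pairing} and Lemma \ref{lem:Jkappa}, a frame with $r_0\neq0$ satisfies $\rho(p)=\Phi\,\kappa(\varpi)$, where
\[
\Phi=\prod_{\ell\mid30}I_\ell\cdot(u,\lambda\N r)_\ell\,(\lambda,\N r)_\ell\,(r_0,b\N r)_\ell.
\]
We first show that $\Phi$ is controlled by a fixed modulus.

Let $\Q_{30}=\Q_2\times\Q_3\times\Q_5$. Let $\mathcal X$ be the space of triples $(\lambda,\varpi,\mu)$ with $\lambda\in\{\frac12,1,2\}$, $\varpi\in(K\otimes\Q_{30})^*$, $\mu\in(\Q(\sqrt{15})\otimes\Q_{30})^*$ and $\lambda^2\N\varpi=4\N\mu$. By \eqref{eq:frame}, the quantities $p,u,v,x,y,m,n,r,s$ are continuous functions on $\mathcal X$. Let $\mathcal X^\circ$ be the open subset where $uyn(x-v)r_0$ is invertible.

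Fix units $\epsilon\in\Z[\sqrt b]$ and $\epsilon_1\in\Z[\sqrt{15}]$ of norm $1$ and infinite order. The group $\Z^3$ acts on $\mathcal X$ by
\[
(\lambda,\varpi,\mu)\mapsto(\lambda,\ \vartheta^{j_1}\epsilon^{j_2}\varpi,\ \epsilon_1^{j_3}\mu),
\]
and takes frames for $\fp$ to frames for $\fp$. On any orbit, each $\ell$-adic component of $u,y,n,x-v,r_0$ is a non-zero Laurent polynomial in $\vartheta^{j_1},\epsilon^{j_2},\epsilon_1^{j_3}$. It therefore vanishes only on a subset of $\Z^3$ of density zero, so every orbit meets $\mathcal X^\circ$. The frames with $\varpi,\mu$ integral lie in a compact subset of $\mathcal X$. Using finitely many elements of $\Z^3$, we can thus choose one frame for each $\fp$ so that the closure $\mathcal K$ of the chosen frames is a compact subset of $\mathcal X^\circ$.

Each point of $\mathcal K$ has a neighbourhood in which $\Phi$ takes the same value on all frames. Indeed, $d$ is locally constant. For $\ell\mid30$, the smooth curve $D/\Q_\ell$ attached to the given point has a $\Q_\ell$-point, by compactness of $\mathbb P^3(\Q_\ell)$. So it has one at which $f$, $g$ and their conjugates do not vanish. By the implicit function theorem this point varies continuously with the parameters. For $p'$ near $p$ we identify $\Q_\ell[\sqrt{p'}]$ with $\Q_\ell[\sqrt p]$ through the square root of $p'/p$ near $1$. All entries of the Hilbert symbols in $\Phi$ are then continuous and non-zero, which proves the claim.

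By compactness we can now choose $\ff$ with the following property. If $\varpi$ and $\mu$ in a chosen frame are multiplied by elements that are $30$-adically $1\bmod\ff$, then $r$ changes by a local square. If moreover the result is a frame, then it lies in $\mathcal X^\circ$ and $\Phi$ is unchanged.

Fix $\fp_0\in\mathcal C$ of degree one, with chosen frame $(\lambda,\varpi_0,\mu_0)$. Fix a prime $\fc\in\mathcal C^{-1}$ of degree one with $\N\fc\neq\N\fp_0$, and a generator $\alpha_0\equiv1\bmod\ff$ of $\fp_0\fc$. For $\fp$ and $\alpha$ as in the statement put $\beta_0=\N_{M/K}\alpha_0$ and $\beta=\N_{M/K}\alpha$. Then
\[
\varpi=\varpi_0\beta/\beta_0,\qquad\mu=\mu_0\N_{M/\Q(\sqrt{15})}(\alpha/\alpha_0)
\]
give a frame for $\fp$ with the same value of $\Phi$. Corollary \ref{cor:mult}, applied to both sides of $\varpi\beta_0=\varpi_0\beta$, yields
\[
\kappa(\varpi)S(\alpha_0)\leg{\beta_0}{\bar\varpi}=\kappa(\varpi_0)S(\alpha)\leg{\beta}{\bar\varpi_0}.
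\]
If $\N\fp\nmid\N(\fp_0\fc)$, no factor vanishes. The two Jacobi symbols equal $\leg{\bar\beta_0}{\fp}$ and, by reciprocity, $\leg{\bar\varpi_0}{\fp\fc}$. So we can take $\chi=\leg{\bar\beta_0\bar\varpi_0}{\cdot}$.
\end{proof}

\section{Character sum estimates}\label{sec:sums}
We keep $\ff$ fixed, and allow implied constants to depend on it. Fix a Euclidean norm $\|\cdot\|$ on $M\otimes\mathbb R$. Let $g_1$ and $g_2$ be the involutions of $M$ with fixed fields $k_1=k(\sqrt{15})$ and $k_2=k(\sqrt{-15})$. For $j\geq1$ and $\alpha\in\OO_M$ put
\[
z_j=1+j\ff i,\qquad\Delta_\nu=\Delta_\nu(\alpha,j)=(\bar z_j\alpha-z_jg_\nu(\alpha))/i\in\OO_{k_\nu}\qquad(\nu=1,2).
\]
If $\alpha=\alpha_1+\alpha_2i$ with $\alpha_1,\alpha_2\in k_\nu$, then
\begin{equation}\label{eq:Delta}
\Delta_\nu(\alpha,j)=2(\alpha_2-j\ff\alpha_1).
\end{equation}
In particular $\Delta_\nu$ is constant on the line $\alpha+kz_j$. Let $\fr=\fr(\alpha,j)$ be the ideal of $R$ generated by $\N_{k_1/k}(\Delta_1)\N_{k_2/k}(\Delta_2)$. We first describe $S$ on such a line.

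\begin{lemma}\label{lem:line}
Let $\alpha\equiv1\bmod\ff$ and $\fr\neq0$. For all $t\in\OO_k$ with at most one exception,
\[
S(\alpha+\ff z_jt)=\phi(t)\prod_{\fl\mid\fr}\phi_\fl(t).
\]
Here $\phi$ and $\phi_\fl$ take values in $\{0,\pm1\}$ and are periodic modulo $4$ and $\fl$ respectively. If $\fl^2\nmid\fr$, then $\phi_\fl(t)=\pm\leg{t-t_\fl}{\fl}$ for some $t_\fl$.
\end{lemma}
\begin{proof}
The element $z_j^2$ is primitive. Complete it to an $R$-basis $z_j^2,z'$ of $R[i]$ of determinant $1$, and write
\[
\beta(t)=\N_{M/K}(\alpha+\ff z_jt)=P_2(t)z_j^2+P_1(t)z'.
\]
Then $P_2\in R[t]$ is quadratic with leading coefficient $\ff^2\in R^*$, and $P_1\in R[t]$ has degree at most $1$. Up to units, the resultant of $P_2$ and $P_1$ is that of $\beta$ and $\bar\beta$. Factoring these over $M$ shows that it generates $\fr$. Write $P_1=h(at+c)$ with $a,c$ coprime, and let $\Theta$ be the value of the homogenisation of $P_2$ at $(-c,a)$. Then $\fr=(h^2\Theta)$ and $a^2P_2(t)\equiv\Theta\bmod at+c$.

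Suppose that $at+c\neq0$. By Lemma \ref{lem:kubota} and reciprocity,
\[
\kappa(z_j^2)\kappa(\beta(t))=\leg{P_2(t)}{P_1(t)}=\leg{P_2(t)}{h}\leg{at+c}{\Theta}\prod_{w\mid30}(\Theta,at+c)_w,
\]
where all three expressions vanish if $\beta(t)$ is not primitive. The two Jacobi symbols on the right provide the $\phi_\fl$. If $\fl$ divides $\fr$ exactly once, then $\fl\nmid h$ and $\fl\mid\Theta$, which forces $\fl\nmid a$. So $\phi_\fl$ has the stated form.

Finally let $w\mid30$. If $a\ne0$ and $t_0=-c/a$ is $w$-integral, then $\beta(t_0)=P_2(t_0)z_j^2$ shows that $P_2(t_0)\equiv1\bmod\ff$. So $\Theta=a^2P_2(t_0)$ is a square at $w$. Otherwise $\ord_w(a/c)>0$, and the square class of $at+c$ depends only on $t\bmod4$.
\end{proof}

\begin{proposition}\label{prop:typeI}
Let $\Omega\subset M\otimes\mathbb R$ be a fixed bounded set with Lipschitz parametrisable boundary. Let $Y\geq2$, and let $\psi$ be a function on $\OO_M$ with $|\psi|\leq1$ that is periodic modulo a positive integer $q\leq Y^{1/2}$. Then
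\[
\sum_{\alpha\in Y\Omega,\ \alpha\equiv1\bmod\ff}S(\alpha)\psi(\alpha)\ll Y^{8-1/4800}.
\]
\end{proposition}
\begin{proof}
We may assume that $Y$ is large. Put
\[
H=\lfloor Y^{1/300}\rfloor,\qquad T=\lfloor Y/H^2\rfloor,\qquad P=Y^{4/3},\qquad Q=H^{24}.
\]
Let $\mathcal B$ be the set of $\alpha\in\OO_M$ with $\|\alpha\|\leq CY$, for a large constant $C$.

\smallskip
\textbf{Step 1: a weight that forces $\fr$ to factor.} Consider the rational primes $\ell\nmid q$ that split completely in $M$. For each such $\ell$ in $(P,2P]$ and in $(2P,4P]$ choose one prime of $k_1$ over $\ell$. Call the resulting sets $\mathcal S_1$ and $\mathcal S_2$. Define $\mathcal S_3$ and $\mathcal S_4$ in the same way, using $k_2$ and the intervals $(Q,2Q]$ and $(2Q,4Q]$. Then $\Sigma_\nu=\sum_{\fL\in\mathcal S_\nu}1/\N\fL\gg1/\log Y$. For $1\leq j\leq H$ put
\[
w_j(\alpha)=\frac{\#\{(\fL_\nu)\in\mathcal S_1\times\dots\times\mathcal S_4:\ \fL_1\fL_2\mid\Delta_1(\alpha,j),\ \fL_3\fL_4\mid\Delta_2(\alpha,j)\}}{\Sigma_1\Sigma_2\Sigma_3\Sigma_4},
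\]
except that $w_j(\alpha)=0$ if $\Delta_1\Delta_2=0$. Then $w_j\ll(\log Y)^4$ on $\mathcal B$. We claim that for $j\neq j'$,
\begin{equation}\label{eq:moments}
\sum_{\mathcal B}w_j=\#\mathcal B+O(Y^8/H),\qquad\sum_{\mathcal B}w_jw_{j'}=\#\mathcal B+O(Y^8/H).
\end{equation}

Each equation $\Delta_\nu=0$ has $O(Y^4)$ solutions in $\mathcal B$, and $\Delta_1(\alpha,j)=\Delta_1(\alpha,j')=0$ only for $\alpha=0$. So dropping the exception in the definition changes the sums by $O(Y^4P^2Q^4(\log Y)^8)=O(Y^7)$. After expanding, we have to count the points of $\mathcal B$ in the lattice
\[
\fd\mid\Delta_1(\alpha,j),\quad\fd'\mid\Delta_1(\alpha,j'),\quad\fe\mid\Delta_2(\alpha,j),\quad\fe'\mid\Delta_2(\alpha,j'),
\]
where $\fd,\fd'\in\mathcal S_1\mathcal S_2$ and $\fe,\fe'\in\mathcal S_3\mathcal S_4$.

For the primes $\ell$ involved, \eqref{eq:Delta} shows that $\alpha\mapsto(\Delta_\nu(\alpha,j),\Delta_\nu(\alpha,j'))$ is a bijection $\OO_M/\ell\to(\OO_{k_\nu}/\ell)^2$. So the lattice has index $\N\fd\,\N\fd'\,\N\fe\,\N\fe'$. It contains $\N(\fe\fe')(\fd'z_j+\fd z_{j'})$. The ideals $\fd$ and $\fd'$ have $\Z$-bases of length $\ll P^{1/2}$, so the lattice contains eight independent vectors of length $\ll Q^4HP^{1/2}\ll Y/H$. The count is therefore $\#\mathcal B\,(1+O(1/H))$ divided by the index. Summing gives the second estimate in \eqref{eq:moments}. Taking $\fd'=\fe'=(1)$ gives the first.

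As in the Tur\'an--Kubilius inequality, it follows that
\[
\sum_{\alpha\in\mathcal B}\Big(\frac1H\sum_{j\le H}w_j(\alpha)-1\Big)^2\ll\frac{Y^8(\log Y)^8}H.
\]
By Cauchy--Schwarz, it now suffices to prove for each $j$ that
\begin{equation}\label{eq:weighted}
\sum_{\alpha\in Y\Omega,\ \alpha\equiv1\bmod\ff}w_j(\alpha)S(\alpha)\psi(\alpha)\ll Y^8H^{-1/16}.
\end{equation}

\smallskip
\textbf{Step 2: passing to lines.} Let $\mathbb E$ denote the mean over $t=t_1+t_2\theta$ with integers $1\leq t_1,t_2\leq T$. The shift $\alpha\mapsto\alpha+\ff z_jt$ preserves $w_j$ and has length $O(Y/H)$. So at the cost of $O(Y^8(\log Y)^4/H)$ we may replace $S(\alpha)\psi(\alpha)$ in \eqref{eq:weighted} by
\[
V(\alpha)=\mathbb E\,S(\alpha+\ff z_jt)\psi(\alpha+\ff z_jt).
\]

We discard those $\alpha$ for which $\fl^2\mid\fr$ for some prime $\fl$ of $k$ below a member of $\mathcal S_4$. In $k_\fl=\Q_\ell$, the generator of $\fr$ is a product of four linear forms in $\alpha$. They are pairwise independent modulo $\ell$, because $\ell>z_j\bar z_j$. So we discard $\ll\sum_{\ell>Q}Y^8/\ell^2\ll Y^8/Q$ points, which is acceptable. By \eqref{eq:moments}, it remains to show that $V(\alpha)\ll H^{-1/16}$ for the other $\alpha$ with $w_j(\alpha)\neq0$.

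\smallskip
\textbf{Step 3: differencing.} Choose a tuple $(\fL_\nu)$ counted by $w_j(\alpha)$, and let $\fl_\nu$ be the prime of $k$ below $\fL_\nu$. Let $\fq\subset\OO_k$ be the product of the primes that divide $\fr$ but not $30q\,\fl_3\N_{k_1/k}(\Delta_1)$. Let $\fr_0$ be the part of $\fr$ supported on $\fq$. Then
\begin{equation}\label{eq:q}
\fl_4\mid\fq,\qquad\N\fr_0\ll(YH)^4/Q.
\end{equation}
Group the factors in Lemma \ref{lem:line} as follows. Let $F_0=\prod_{\fl\mid\fq}\phi_\fl$, $F_1=\phi_{\fl_1}$ and $F_2=\phi_{\fl_2}$. Let $F_3$ be the product of the other $\phi_\fl$ with $\fl\mid\N_{k_1/k}(\Delta_1)$. Let $F_4$ be the product of the remaining factors and $\psi(\alpha+\ff z_jt)$. Then $V(\alpha)=\mathbb E\,F_0\cdots F_4+O(T^{-2})$.

The functions $F_1,\dots,F_4$ are periodic modulo the ideals
\[
\fl_1,\qquad\fl_2,\qquad\N_{k_1/k}(\Delta_1)/\fl_1\fl_2,\qquad4q\,\fl_3.
\]
These are prime to $\fq$ and have norm $\ll Y^{4/3}H^4$. Each becomes principal after multiplication by the prime over $2$, if necessary. So $F_\nu$ has a period $n_\nu\in\OO_k$ prime to $\fq$ with $|n_\nu|\leq T/H^2$.

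Suppose that $|F|,|G|\leq1$ and that $F$ has a period $n$ with $|n|\leq T/H^2$. Averaging over the shifts $t\mapsto t+hn$ with $1\leq h\leq H$ and applying Cauchy--Schwarz gives
\[
|\mathbb E\,FG|^2\ll H^{-1}+\max_{0<|h|<H}\big|\mathbb E\,G(t+hn)\overline{G(t)}\big|,
\]
where the bar is complex conjugation. We apply this four times. For some integers $0<|h_\nu|<H$ we obtain
\begin{equation}\label{eq:vdc}
|V(\alpha)|^{16}\ll H^{-1}+|\mathbb E\,G|,\qquad G(t)=\prod_{I\subset\{1,2,3,4\}}F_0\Big(t+\sum_{\nu\in I}h_\nu n_\nu\Big).
\end{equation}

\smallskip
\textbf{Step 4: completion.} We have $G=\prod_{\fl\mid\fq}G_\fl$, with $G_\fl$ periodic modulo $\fl$. Suppose that $\fl^2\nmid\fr$ and $\fl\nmid h_1h_2h_3h_4$. Then $G_\fl$ is the quadratic character of a monic polynomial of degree $16$. This polynomial is a square only if $\prod_\nu(1+[h_\nu n_\nu])=0$ in the group ring $\mathbb F_2[\OO_k/\fl]$. That is impossible: the residue characteristic is at least $7$, so some character $\OO_k/\fl\to\overline{\mathbb F}_2^{\,*}$ is non-trivial on all four elements $h_\nu n_\nu$. By Weil's bound, the normalised Fourier coefficients of $G_\fl$ are at most $16\N\fl^{-1/2}$ in absolute value.

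For every $\fl$ we also have the trivial bound $1$. Let $\Gamma$ be the largest absolute value of a normalised Fourier coefficient of $G$ modulo $\fq$. Using first only $\fl_4$, and then all $\fl\mid\fq$, we get
\[
\Gamma\ll Q^{-1/2},\qquad\Gamma\,\N\fq\ll_\varepsilon Y^\varepsilon H^4\N\fr_0^{1/2}.
\]
The characters of $\OO_k/\fq$ correspond to points of $(\mathbb R/\Z)^2$ that are $\gg\N\fq^{-1/2}$ apart. By a dyadic decomposition, the absolute values of their sums over our box add up to $O((T^2+\N\fq)(\log T)^2)$. With \eqref{eq:q} we find
\[
|\mathbb E\,G|\ll\Gamma\,(1+\N\fq/T^2)(\log T)^2\ll_\varepsilon Y^{2\varepsilon}H^{10}Q^{-1/2}\ll H^{-1}.
\]
Now \eqref{eq:vdc} gives $V(\alpha)\ll H^{-1/16}$, as required.
\end{proof}

The bilinear estimate follows the standard argument of \cite{FI,FIMR}.

\begin{proposition}\label{prop:typeII}
For $\nu=1,2$, let $\alpha_\nu$ range over a set of integers $\equiv1\bmod\ff$ of $M$ that generate distinct ideals and satisfy $\|\alpha_\nu\|\ll X_\nu^{1/8}$. For any coefficients bounded by $1$,
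\[
W:=\sum_{\alpha_1,\alpha_2}v_{\alpha_1}w_{\alpha_2}[\alpha_2,\alpha_1]\ll_\varepsilon(X_1X_2)^{1+\varepsilon}\min(X_1,X_2)^{-1/48}.
\]
\end{proposition}
\begin{proof}
By symmetry assume that $X_2\leq X_1$. H\"older's inequality and multiplicativity give
\[
|W|^{24}\ll X_2^{23}\Big|\sum_{\alpha_2}w'_{\alpha_2}\sum_{\|\alpha\|\ll X_1^3}v'_\alpha[\alpha_2,\alpha]\Big|
\]
with $|w'|\leq1$ and $v'\ll X_1^\varepsilon$. By Cauchy--Schwarz in $\alpha\in\OO_M$,
\[
|W|^{48}\ll X_2^{46}X_1^{24+\varepsilon}\sum_{\alpha_2,\alpha_2'}\Big|\sum_{\|\alpha\|\ll X_1^3}[\alpha_2\alpha_2',\alpha]\Big|.
\]
The function $[\alpha_2\alpha_2',\cdot\,]$ is a character with period $\N(\alpha_2\alpha_2')\ll X_2^2$. As $M/K$ is unramified outside $30$, it is principal only if $\N(\alpha_2\alpha_2')$ is a square. This happens for $O(X_2^{1+\varepsilon})$ pairs. For the other pairs, tiling the ball by period cubes bounds the inner sum by $O(X_2^2X_1^{21})$. The double sum is thus $\ll X_2^{1+\varepsilon}X_1^{24}+X_2^4X_1^{21}\ll X_2^{1+\varepsilon}X_1^{24}$, which proves the proposition.
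\end{proof}

The last ingredient is the following sieve.

\begin{theorem}[{\cite[Prop.~5.2]{FIMR}}]\label{thm:sieve}
Let $a_\fn$ be complex numbers bounded by $1$, indexed by the non-zero ideals of a number field, and let $0<\theta_1,\theta_2<1$. Suppose that for all $\varepsilon>0$,
\begin{gather*}
\sum_{\N\fn\leq X,\ \fd\mid\fn}a_\fn\ll_\varepsilon X^{1-\theta_1+\varepsilon},\\
\sum_{\N\fm\leq X_1}\sum_{\N\fn\leq X_2}v_\fm w_\fn a_{\fm\fn}\ll_\varepsilon(X_1+X_2)^{\theta_2}(X_1X_2)^{1-\theta_2+\varepsilon},
\end{gather*}
uniformly in $\fd$ and in coefficients bounded by $1$. Then
\[
\sum_{\N\fn\leq X}a_\fn\Lambda(\fn)\ll_\varepsilon X^{1-\theta_1\theta_2/(2+\theta_2)+\varepsilon}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Let $\ff,\mathcal C,\fc,\chi$ be as in Proposition \ref{prop:rhoS}. For each ray class $\mathcal C'$ modulo $\ff$ choose primes $\fc_1\in\mathcal C'^{-1}$ and $\fc_2\in\mathcal C'$ of degree one, such that $\N\fc,\N\fc_1,\N\fc_2$ are distinct. Enlarge the modulus of $\chi$ so that it is divisible by $30$ and by all these norms.

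Let $U$ be the group of units $\equiv1\bmod\ff$ of $\OO_M$, which is torsion-free. By \eqref{eq:twisted} we have $S(\epsilon\alpha)=S(\epsilon)S(\alpha)$ for $\epsilon\in U$, so $S$ is invariant under $U^2$. For $\fa\in\mathcal C$, let $a_\fa$ be $\chi(\fa)$ times the mean of $S(\alpha)$ over the generators $\alpha\equiv1\bmod\ff$ of $\fa\fc$, taken modulo $U^2$. For other ideals put $a_\fa=0$.

For the linear sums, let $\alpha$ range over the standard conical fundamental domain for $U^2$. Its part of bounded norm has Lipschitz parametrisable boundary, see \cite[Ch.~VI, \S3]{La}. The condition $\fc\fd\mid\alpha$ and the value $\chi(\alpha\fc^{-1})$ are periodic modulo an integer $q\ll\N\fd$. If $\N\fd\leq X^{1/17}$, Proposition \ref{prop:typeI} with $Y=X^{1/8}$ gives the bound $O(X^{1-1/38400})$. For larger $\fd$ the trivial bound is better. So we may take $\theta_1=1/38400$.

For the bilinear sums, we may restrict $\fm$ to one class $\mathcal C'$, and assume that $\fm\fn\in\mathcal C$ and $\chi(\fm\fn)\neq0$. Write
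\[
\fm\fc_1=(\alpha_1),\qquad\fn\fc\fc_2=(\alpha_2),\qquad\fc_1\fc_2=(\gamma),
\]
with generators $\equiv1\bmod\ff$ in the fundamental domain. Then $\alpha=\alpha_1\alpha_2/\gamma$ generates $\fm\fn\fc$, and by \eqref{eq:twisted}
\[
S(\alpha)S(\gamma)[\alpha,\gamma]=S(\alpha_1)S(\alpha_2)[\alpha_2,\alpha_1].
\]
Here $S(\gamma)=\pm1$, and $[\alpha,\gamma]=\pm1$ is a completely multiplicative function of the ideal $(\alpha)$. So $a_{\fm\fn}$ equals $[\alpha_2,\alpha_1]$ times a bounded function of $\fm$ and a bounded function of $\fn$. Proposition \ref{prop:typeII} allows $\theta_2=1/48$.

Theorem \ref{thm:sieve} and partial summation give $\sum_{\N\fp\leq X}a_\fp\ll X^{1-10^{-7}}$. Primes of degree greater than one contribute $O(X^{1/2})$. For all but finitely many of the other primes in $\mathcal C$ we have $a_\fp=c_{\mathcal C}\,\rho(\N\fp)$. Summing over the classes $\mathcal C$ counts each $p\in\PP_b$ eight times, and the theorem follows.
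\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finiteness follows from \cite[Thm.~1.1]{Ev} in case (i) and from Theorem \ref{thm:sha} in case (ii). Among the primes \eqref{eq:even}, those in case (i) have density $7/8$ by \cite[Thm.~1.1]{Ev}, so $\PP_{10}\cup\PP_2$ has density $1/8$. By Theorem \ref{thm:equi}, half of the primes in $\PP_{10}\cup\PP_2$ satisfy $\rho(p)=-1$. The total density is $7/8+1/16=15/16$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
The sign $\rho(p)$ can be computed by hand. For $p=977\in\PP_2$ take $(u,v,x,y)=(31,4,37,14)$. Then $\delta_2\equiv9\bmod64$ and $s_2^2\equiv9\bmod16$, so
\[
\rho(977)=-\leg{33}{31}\leg{39}5(3,2)_2\,(62,28)_2=-1.
\]
Hence $X_0(15)(\Q(\sqrt{-977}))$ is finite. In the same way one finds $\rho(p)=1$ for $p=17,233,241,601,617$, as must be the case since these twists have rank $2$ \cite{Ev}. One also finds $\rho(1609)=-1$, in agreement with the Magma computation in \cite[\S5]{Ev}.

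Together with \cite{Ev}, our results determine the first three terms in the distribution of the $2$-primary Tate--Shafarevich group. Among the primes \eqref{eq:even}, the curve $E_{-p}$ has rank $0$ and $\Sh(E_{-p}/\Q)[2^\infty]$ isomorphic to $0$, $(\Z/2\Z)^2$ and $(\Z/4\Z)^2$ with densities $3/4$, $1/8$ and $1/16$ respectively.

We have not proved the expected density of $100\%$. By Theorem \ref{thm:sha}(ii), an $8$-descent on $E_{-p}$ gives only the rank bound $2$ for the remaining $1/16$ of the primes, so $15/16$ is the exact limit of that descent. We expect a $16$-descent to involve R\'edei symbols of three conjugates of $\varpi$, and we do not know how to estimate sums of such symbols over primes.

\end{document}
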